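# A direct proof that scattered linear orders of rank α have d‑Σ₂α₊₁ Scott sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvir and Rossegger proved that every countable scattered linear order of Hausdorff rank $\alpha$ has a $d\text{-}\Sigma_{2\alpha+1}$ Scott sentence. We give a short proof that writes the sentence down. It rests on one induction, which shows that "the $\alpha$-block of $x$ is isomorphic to $C$" is expressible by a $d\text{-}\Sigma_{2\alpha+1}$ formula. It uses no back-and-forth argument and no general theorem about Scott sentences.

## 1. Introduction

A *Scott sentence* for a countable structure is a sentence of $L_{\omega_1\omega}$ whose countable models are exactly the isomorphic copies of that structure. We give a new proof of the following theorem.

**Theorem A** (Alvir and Rossegger [AR]). *Every countable scattered linear order of Hausdorff rank $\alpha<\omega_1$ has a $d\text{-}\Sigma_{2\alpha+1}$ Scott sentence.*

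**Previous work.** Nadel [Nad] obtained an upper bound of level $\omega\cdot(\alpha+2)$, and Ash [Ash] computed the back-and-forth relations of well-orders. Theorem A is best possible. As observed in [AR], Ash's computation shows that $\omega^\alpha\cdot2$ has neither a $\Sigma_{2\alpha+1}$ nor a $\Pi_{2\alpha+1}$ Scott sentence. For later work on Scott complexities of linear orders, see [GR, GHH].

The only earlier proof of Theorem A that I know is the original one. In the arXiv version of [AR] it has five steps:

1. Rank $1$ is treated explicitly.
2. Orders are partitioned into "simple" ones, whose back-and-forth relations are analysed.
3. Montalbán's characterizations of Scott rank [Mon] give a $\Sigma_{2\alpha+2}$ Scott sentence.
4. A further back-and-forth construction excludes $(2\alpha+1)$-free tuples, which gives a $\Pi_{2\alpha+2}$ Scott sentence.
5. A theorem of A. Miller [Mil], in the form given in [AKM], turns these two sentences into a $d\text{-}\Sigma_{2\alpha+1}$ one.

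**What is new.** We replace all five steps by a different induction hypothesis, which describes a block inside an arbitrary ambient order. Write $[x]_\alpha$ for the $\alpha$-block of $x$, defined in Section 2.

**Theorem B.** *Let $\alpha<\omega_1$ and let $C$ be a countable linear order. There is a $d\text{-}\Sigma_{2\alpha+1}$ formula which, in every linear order, holds of $x$ exactly when $[x]_\alpha\cong C$. If $\alpha$ is a limit ordinal, the formula can be taken to be $\Sigma_{\alpha+1}$.*

Sections 2 and 3 prove both theorems from the definitions. Section 4, which is not needed for them, extends them to orders with countably many unary predicates and recovers two companion results of [AR].

**Credit for ingredients.** The material in Section 2 is standard. The pattern $\exists y\,P\wedge\forall y\,(P\to Q)$ is familiar from $d\text{-}\Sigma_2$ Scott sentences for finitely generated groups [AKM]. Naming a point and describing the pieces on either side is used in [GHH] for particular orders at limit levels. The final assembly of finitely many blocks follows the rank $1$ case of [AR].

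## 2. Definitions

### Formulas

The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For $\gamma\ge1$, a $\Sigma_\gamma$ formula is a countable disjunction of formulas $\exists\bar y\,\varphi$, where each $\varphi$ is $\Pi_\delta$ for some $\delta<\gamma$. The $\Pi_\gamma$ formulas are their negations. A $d\text{-}\Sigma_\gamma$ formula is the conjunction of a $\Sigma_\gamma$ formula and a $\Pi_\gamma$ formula.

We work up to logical equivalence. For $\gamma\geq 1$, the class $\Sigma_\gamma$ is closed under $\exists$, countable disjunction and finite conjunction, and dually for $\Pi_\gamma$. A $d\text{-}\Sigma_\gamma$ formula is both $\Sigma_{\gamma+1}$ and $\Pi_{\gamma+1}$.

We say that a condition on points *is* $\Sigma_\gamma$ if a single $\Sigma_\gamma$ formula expresses it in all linear orders, and likewise for the other classes. The ordinal $2\alpha$ is the product $2\cdot\alpha$. Thus $2(\beta+1)=2\beta+2$, and $2\lambda=\lambda$ for limit $\lambda$.

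### Blocks

On a linear order $M$, define equivalence relations $\sim_\beta$, for $\beta<\omega_1$, as follows.

- $\sim_0$ is equality.
- $x\sim_{\beta+1}y$ if only finitely many $\sim_\beta$-classes lie between $x$ and $y$.
- At limit ordinals, take the union of the earlier relations.

The class $[x]_\beta$ is convex and is called the *$\beta$-block* of $x$. We write $x<_\beta y$ for "$x<y$ and $x\not\sim_\beta y$".

If $N\subseteq M$ is convex, the relation $\sim_\beta$ computed in $N$ is the restriction of the one computed in $M$. This follows by induction: if it holds for $\beta$, then $N/{\sim_\beta}$ is a convex part of $M/{\sim_\beta}$, so it holds for $\beta+1$.

The *Hausdorff rank* of a countable scattered order is the least $\alpha$ for which it has finitely many $\alpha$-blocks.

Rank can also be defined by Hausdorff's hierarchy [Hau], as in [AR]. There, rank $0$ means finite, and for $\alpha>0$ an order has rank at most $\alpha$ if it is a finite sum of $\mathbb Z$-indexed sums of orders of rank below $\alpha$. We use only that an order of rank $\alpha$ has finitely many $\alpha$-blocks, and this follows from that definition by induction. Indeed, any two points of one such $\mathbb Z$-indexed sum lie in a finite convex subsum. That subsum has finitely many $\beta$-blocks for some $\beta<\alpha$, so the two points are $\sim_\alpha$-equivalent.

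### Coordinates around a point

For $k\in\mathbb Z$, let $B_{\beta,k}(x)$ be the $\beta$-block exactly $k$ steps from $[x]_\beta$ in $M/{\sim_\beta}$, with positive steps going to the right. If there is no such block, put $B_{\beta,k}(x)=\varnothing$. By definition,

$$[x]_{\beta+1}=\sum_{k\in\mathbb Z}B_{\beta,k}(x),\tag{1}$$

and the nonempty terms are indexed by an interval of $\mathbb Z$ containing $0$.

If $z\in[x]_\alpha$ and $z\neq x$, the least $\gamma$ with $z\sim_\gamma x$ is a successor ordinal $\beta+1\le\alpha$. The sets $[x]_\beta$ are convex and increase with $\beta$. Hence, for every $\alpha$,

$$\{z\in[x]_\alpha:z>x\}=\sum_{\beta<\alpha}\ \sum_{k\ge1}B_{\beta,k}(x).\tag{2}$$

The mirror image of (2) holds to the left of $x$.

**Lemma 1.** *The condition $x\sim_\beta z$ is $\Sigma_{2\beta}$. The condition $z\in B_{\beta,k}(x)$ is $d\text{-}\Sigma_{2\beta+1}$.*

*Proof.* Suppose the first assertion holds for $\beta$, so that $<_\beta$ is $\Pi_{2\beta}$. For $k\ge1$, the formula

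$$E_k(x,z):\qquad\exists u_1\dots u_{k-1}\ (x<_\beta u_1<_\beta\dots<_\beta u_{k-1}<_\beta z)$$

is $\Sigma_{2\beta+1}$. We have $z\in B_{\beta,k}(x)$ exactly when $E_k(x,z)\wedge\neg E_{k+1}(x,z)$. For negative $k$, exchange $x$ and $z$. For $k=0$, use $x\sim_\beta z$. This gives the second assertion for $\beta$.

By (1), $\sim_{\beta+1}$ is a countable disjunction of these conditions, so it is $\Sigma_{2\beta+2}$. The first assertion is clear at $0$, and at a limit it follows by taking the disjunction of the earlier formulas. ∎

## 3. The proof

### Proof of Theorem B

We use induction on $\alpha$, for all $C$ simultaneously. We may assume that $C$ consists of exactly one $\alpha$-block. Otherwise, in particular if $C$ is empty, the formula $x\ne x$ works. If $\alpha=0$, then $C$ is a point and $x=x$ works.

Let $\alpha>0$ and fix $c\in C$. If $\alpha=\beta+1$ and $C$ has a first or a last $\beta$-block, choose $c$ in such a block. For each $\beta<\alpha$, put

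$$C_{\beta,k}=B_{\beta,k}(c)\ \text{ (computed in $C$)},\qquad I_\beta=\{k\in\mathbb Z:C_{\beta,k}\ne\varnothing\},$$

and define

$$
\begin{aligned}
P_\beta(y):&\qquad\bigwedge_{k\in\mathbb Z}\forall z\,\bigl(z\in B_{\beta,k}(y)\to[z]_\beta\cong C_{\beta,k}\bigr),\\
Q_\beta(y):&\qquad\bigwedge_{k\in I_\beta}\exists z\,\bigl(z\in B_{\beta,k}(y)\bigr).
\end{aligned}
$$

The formula $P_\beta$ says that those $\beta$-blocks around $y$ that exist have the right types. The formula $Q_\beta$ says that none is missing. Thus

$$P_\beta(y)\wedge Q_\beta(y)\iff B_{\beta,k}(y)\cong C_{\beta,k}\text{ for all }k\in\mathbb Z.\tag{3}$$

By Lemma 1 and the induction hypothesis, both sides of the implication inside $P_\beta$ are $d\text{-}\Sigma_{2\beta+1}$. So $P_\beta$ is $\Pi_{2\beta+2}$. The formula $Q_\beta$ is a countable conjunction of $\Sigma_{2\beta+2}$ formulas, so it is $\Pi_{2\beta+3}$.

**Limit case.** We claim that $[x]_\alpha\cong C$ is equivalent to

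$$\exists y\,\Bigl(y\sim_\alpha x\wedge\bigwedge_{\beta<\alpha}\bigl(P_\beta(y)\wedge Q_\beta(y)\bigr)\Bigr).\tag{4}$$

The infinite conjunction is $\Pi_\alpha$ and $\sim_\alpha$ is $\Sigma_\alpha$, so (4) is $\Sigma_{\alpha+1}=\Sigma_{2\alpha+1}$.

If $[x]_\alpha\cong C$, the point corresponding to $c$ witnesses (4). Conversely, let $y$ be a witness. By (3), the decompositions of $[y]_\alpha$ around $y$ and of $C$ around $c$, given by (2) and its mirror image, are isomorphic term by term. Hence $[x]_\alpha=[y]_\alpha\cong C$.

**Successor case, $\alpha=\beta+1$.** We claim that $[x]_\alpha\cong C$ is equivalent to

$$\exists y\,\bigl(y\sim_\alpha x\wedge P_\beta(y)\bigr)\ \wedge\ \forall y\,\Bigl(\bigl(y\sim_\alpha x\wedge P_\beta(y)\bigr)\to Q_\beta(y)\Bigr).\tag{5}$$

Here $\sim_\alpha$ is $\Sigma_{2\alpha}$, $P_\beta$ is $\Pi_{2\alpha}$ and $Q_\beta$ is $\Pi_{2\alpha+1}$. So the first conjunct is $\Sigma_{2\alpha+1}$ and the second is $\Pi_{2\alpha+1}$.

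If (5) holds, some $y\sim_\alpha x$ satisfies both $P_\beta$ and $Q_\beta$. Then $[x]_\alpha\cong C$ by (1) and (3).

Conversely, suppose $[x]_\alpha\cong C$, and identify the two. The point $c$ witnesses the first conjunct. For the second, let $y\in C$ satisfy $P_\beta$. Write $I=I_\beta$, and take $j\in I$ with $y\in C_{\beta,j}$. Then $B_{\beta,k}(y)=C_{\beta,j+k}$ for all $k$.

If $I=\mathbb Z$, all these sets are nonempty, so $Q_\beta(y)$ holds. Otherwise $0$ is an endpoint of $I$, by the choice of $c$. Since $B_{\beta,-j}(y)=C_{\beta,0}$ is nonempty, $P_\beta(y)$ gives $-j\in I$. Both $j$ and $-j$ now lie in an interval with endpoint $0$, so $j=0$. Again $Q_\beta(y)$ holds. ∎

### Proof of Theorem A

The empty order is described by $\forall x\,(x\neq x)$. Otherwise let $L=C_1+\dots+C_n$, where the $C_i$ are the $\alpha$-blocks of $L$. By Theorem B, we can express $[x]_\alpha\cong C_i$ as $\sigma_i(x)\wedge\pi_i(x)$, where $\sigma_i$ is $\Sigma_{2\alpha+1}$ and $\pi_i$ is $\Pi_{2\alpha+1}$.

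Let $S_m(x_1,\dots,x_m)$ be the $\Pi_{2\alpha}$ formula $x_1<_\alpha\dots<_\alpha x_m$. Take the conjunction of the axioms of linear orders, which are $\Pi_1$, with the three sentences

$$
\exists\bar x\,\Bigl(S_n(\bar x)\wedge\bigwedge_{i=1}^n\sigma_i(x_i)\Bigr),\qquad
\forall\bar x\,\Bigl(S_n(\bar x)\to\bigwedge_{i=1}^n\pi_i(x_i)\Bigr),\qquad
\neg\exists\bar y\ S_{n+1}(\bar y).
$$

The first is $\Sigma_{2\alpha+1}$ and the other two are $\Pi_{2\alpha+1}$, so the conjunction is $d\text{-}\Sigma_{2\alpha+1}$.

It holds in $L$, because there $S_n(\bar x)$ says exactly that $x_i\in C_i$ for each $i$. Conversely, let $M$ be a model, and let $\bar x$ witness the first sentence. By the third, $M=[x_1]_\alpha+\dots+[x_n]_\alpha$. By the first two, $[x_i]_\alpha\cong C_i$ for each $i$. Hence $M\cong L$. ∎

## 4. Further consequences

**Corollary 2.** *Theorems A and B hold for linear orders expanded by countably many unary predicates, where rank and blocks refer to the underlying order.*

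*Proof.* In the case $\alpha=0$ of Theorem B, replace $x=x$ by the conjunction of all formulas $U(x)$ and $\neg U(x)$ true of the single point of $C$, where $U$ ranges over the predicates. This formula is $\Pi_1$. Nothing else changes. In the limit case, $P_0(y)$ fixes the predicates at $y$ itself, because $B_{0,0}(y)=\{y\}$. ∎

**Corollary 3** ([AR]). *Every linear order of Hausdorff rank $1$ has a computable $d\text{-}\Sigma_3$ Scott sentence.*

*Proof.* The formulas for $z\in B_{0,k}(y)$ are finitary and computable from $k$. The condition $[z]_0\cong C_{0,k}$ is $z=z$ if $k\in I_0$, and $z\ne z$ otherwise. Each of the finitely many sets $I_0$ involved is an interval of $\mathbb Z$, and hence computable. So the sentence constructed in Section 3 is computable. ∎

Theorem B also gives the better bound that [AR] obtains for simple orders.

**Corollary 4** ([AR]). *Let $\alpha\ge1$ and $L=\sum_{i\in\omega}L_i+\sum_{j\in\omega^*}L'_j$, where the summands are countable, possibly empty, and of rank below $\alpha$. Then $L$ has a $\Pi_{2\alpha+1}$ Scott sentence.*

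*Proof.* If $L$ has finitely many $\beta$-blocks for some $\beta<\alpha$, apply Theorem A. So assume it does not.

For a linear order $M$, an ordinal $\beta<\alpha$ and $k\in\omega$, let $F_{\beta,k}(M)$ be the $\beta$-block preceded by exactly $k$ $\beta$-blocks, or $\varnothing$ if there is none. Define $G_{\beta,k}(M)$ symmetrically, counting from the right. Membership in each of these sets is $d\text{-}\Sigma_{2\beta+1}$, by counting $<_\beta$-chains as in Lemma 1. Let $F(M)$ be the union of all the $F_{\beta,k}(M)$, and define $G(M)$ likewise. These are an initial and a final segment of $M$, respectively.

Consider the sentence saying that $M$ is a linear order and that:

1. $F_{\beta,k}(M)\cong F_{\beta,k}(L)$ and $G_{\beta,k}(M)\cong G_{\beta,k}(L)$ for all $\beta<\alpha$ and $k\in\omega$;
2. every point lies in $F(M)\cup G(M)$;
3. there are infinitely many $\beta$-blocks for each $\beta<\alpha$.

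If $D=F_{\beta,k}(L)$ is nonempty, the corresponding clause in condition 1 is $\exists x\,(x\in F_{\beta,k}\wedge[x]_\beta\cong D)$, which is $\Sigma_{2\beta+2}$ by Theorem B. If $D$ is empty, the clause is $\forall x\,(x\notin F_{\beta,k})$, which is $\Pi_{2\beta+2}$. The same holds for $G$. Condition 2 is the universal closure of a $\Sigma_{2\alpha}$ formula. Condition 3 is a countable conjunction of $\Sigma_{2\beta+1}$ sentences with $\beta<\alpha$. So the whole sentence is $\Pi_{2\alpha+1}$.

It holds in $L$. Conditions 1 and 3 are immediate. For condition 2, every point lies in an initial or final sum of finitely many summands, and such a sum has finitely many $\beta$-blocks for some $\beta<\alpha$.

Now let $M$ be any model. A point of $F(M)\cap G(M)$ would have only finitely many $\beta$-blocks on both sides for some $\beta<\alpha$, contrary to condition 3. So $M=F(M)+G(M)$.

If $F(M)$ is nonempty, let $\gamma$ be least such that $M$ has a first $\gamma$-block, and take $y$ in that block. Then $F(M)=[y]_\alpha$, and $F_{\beta,k}(M)=B_{\beta,k}(y)$ for $\gamma\le\beta<\alpha$. So (2) gives

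$$F(M)=F_{\gamma,0}(M)+\sum_{\gamma\le\beta<\alpha}\ \sum_{k\ge1}F_{\beta,k}(M).$$

Condition 1 determines whether $F(M)$ is empty, the value of $\gamma$, and the type of each summand. Hence $F(M)\cong F(L)$. Symmetrically $G(M)\cong G(L)$, and so $M\cong L$. ∎
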